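\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\htw}{\operatorname{htw}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\hav}{\mathfrak h}

\title{Strongly Regular $F$-Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

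\begin{abstract}
The $F$-degree of a vertex is the number of copies of $F$ that contain it, and a graph is \emph{$F$-irregular} if no two vertices have the same $F$-degree. Regular $K_3$-irregular graphs, sought by Chartrand, Erd\H{o}s, and Oellermann, are now known to exist. We determine how much further regularity an $F$-irregular graph can have. We prove that a strongly regular $F$-irregular graph exists if and only if the vertices of $F$ can be split into four classes with an edge between every two classes. More precisely, for every large $t$, one strongly regular graph on $4^t$ vertices is $F$-irregular for all such $F$ up to a prescribed order. In particular, there are strongly regular $K_4$-irregular graphs. For every $k\ge2$, we also prove that an $F$-irregular graph whose vertices agree in all rooted homomorphism counts of treewidth at most $k$ exists if and only if some quotient of $F$ has treewidth greater than $k$. Hence, for each $n\ge4$, some $K_n$-irregular graph has constant $F$-degree for every other graph $F$ on at most $n$ vertices. Both constructions use sign switches whose effects on rooted counts are computed exactly. Independent random signs then separate all vertices.
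\end{abstract}

\section{Introduction and main results}
Let $F$ and $G$ be finite simple graphs. The \emph{$F$-degree} $\deg_F(u)$ of a vertex $u$ of $G$ counts the subgraphs of $G$ that contain $u$ and are isomorphic to $F$ \cite{CHOS}. We call $G$ \emph{$F$-irregular} if it has at least two vertices and $\deg_F$ is injective. In 1988, Chartrand, Erd\H{o}s, and Oellermann asked whether a $K_3$-irregular graph can be regular \cite{CEO}. Their question is the first case of a general one: how closely can the vertices of a graph resemble each other if a single subgraph count tells all of them apart?

For ordinary regularity the answer is now known. The question was taken up by Berikkyzy et al.\ \cite{Berikkyzy}, and Stevanovi\'c et al.\ found the first examples \cite{Stevanovic}. The work of Hak, Kozerenko, and Serdiuk \cite{HKS,HKS8}, together with Zhang's construction by matrix switches \cite{ZhangK3}, shows that an $r$-regular $K_3$-irregular graph exists exactly when $r\ge9$. Every connected $F$ on at least three vertices admits an $F$-irregular graph, by Dovzhenok and Filuta \cite{DF} and Schreib \cite{Schreib}. Zhang proved that this graph can be chosen regular, of any sufficiently large degree, unless $F$ is a star \cite{ZhangF}.

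The next classical level is strong regularity. A regular graph is \emph{strongly regular} if the number of common neighbors of two distinct vertices depends only on whether they are adjacent. This makes the triangle-degree constant, along with less obvious counts such as the number of $7$-cycles through a vertex \cite{FKV}. Strongly regular graphs without nontrivial automorphisms are well known; see \cite{Probing} for a recent family with the parameters used below. To our knowledge, however, no strongly regular $F$-irregular graph has been reported for any $F$.

We determine the patterns for which one exists. A \emph{complete $4$-partition} of $F$ is a partition of $V(F)$ into four classes, not necessarily independent, with at least one edge between every two classes.

\begin{theorem}\label{thm:main}
Let $F$ be a graph. A strongly regular $F$-irregular graph exists if and only if $F$ has a complete $4$-partition.
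\end{theorem}

The condition holds for every graph with a $K_4$-minor and every graph with six independent edges. A path or a cycle satisfies it exactly when it has at least eight vertices. For comparison, a connected graph on at least three vertices fails to be a star exactly when it has the analogous partition into three classes. The existence half of Theorem~\ref{thm:main} holds in a simultaneous form.

\begin{theorem}\label{thm:t}
Fix $\ell\ge4$. For every sufficiently large $t$, there is a strongly regular graph with parameters
\[
 \bigl(4^t,\ 2^{2t-1}-2^{t-1},\ 4^{t-1}-2^{t-1},\ 4^{t-1}-2^{t-1}\bigr)
\]
that is $F$-irregular for every graph $F$ on at most $\ell$ vertices with a complete $4$-partition. Moreover, for every $F$ with $4\le|V(F)|\le\ell$, its vertices lie in pairwise distinct numbers of induced copies of $F$.
\end{theorem}

The method extends to an infinite hierarchy of regularity conditions. Call $G$ \emph{width-$k$ regular} if, for every rooted graph $H$ of treewidth at most $k$, the number of homomorphisms $H\to G$ sending the root to $u$ does not depend on $u$. Width-$1$ regularity is ordinary regularity. Strongly regular graphs are width-$2$ regular, and width-$2$ regular graphs are walk-regular. In general the condition says that the $k$-dimensional Weisfeiler--Leman algorithm gives all vertices the same color \cite{Dvorak}; we shall not need this interpretation. A \emph{quotient} of $F$ is obtained by partitioning $V(F)$ into independent sets, identifying each set to a vertex, and merging parallel edges. Let $\htw(F)$ be the largest treewidth of a quotient of $F$.

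\begin{theorem}\label{thm:width}
Let $k\ge2$. A width-$k$ regular $F$-irregular graph exists if and only if $\htw(F)>k$. For fixed $\ell$ and every sufficiently large $t$, one width-$k$ regular graph on $4^t$ vertices is $F$-irregular for all such $F$ on at most $\ell$ vertices.
\end{theorem}

\begin{corollary}\label{cor:clique}
For every $n\ge4$, there are infinitely many $K_n$-irregular graphs in which $\deg_F$ is constant for every graph $F\ne K_n$ on at most $n$ vertices.
\end{corollary}

For $n=3$, the graphs described in Corollary~\ref{cor:clique} are precisely the regular $K_3$-irregular graphs of the original question.

The necessity of the conditions in Theorems~\ref{thm:main} and~\ref{thm:width} is essentially known \cite{AFKV,FKV}. The closest earlier converse is due to Neuen \cite{Neuen}: if $\htw(F)>k$, then two graphs can agree in all homomorphism counts of treewidth at most $k$ and contain different numbers of copies of $F$. That statement requires one inequality. Here all $\binom N2$ pairs of vertices of a single $N$-vertex graph must be separated, although the counts are only polynomially large in $N$. In Theorem~\ref{thm:main} the graph must also be strongly regular.

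The construction divides the vertices into a small number of blocks, and plants small graphs, called gadgets, on the set of blocks. Reversing a sign shared by two gadgets is a \emph{switch}, and every switch preserves the required regularity. Parity conditions ensure that a switch of shape $K$ changes the rooted count of $K$ by an explicit amount and leaves the other basic counts of no larger size unchanged. These amounts cover enough scales that, under random signs, two given vertices collide with probability at most $N^{-5/2+o(1)}$. A union bound finishes the argument. The proofs use no computation, and we do not estimate how large $t$ must be.

Several ingredients come from earlier work. Our Hadamard matrices are a variant of the construction of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}, which Cameron and Stark also used with random choices \cite{CS}. Removing collisions by switches with exactly known effects is the strategy of \cite{ZhangK3}. The parity gadgets descend from Cai, F\"urer, and Immerman \cite{CFI} and from the rigid structures of Gurevich and Shelah \cite{GS}; fibers with locally independent binary labels also appear in \cite{Edit}. Our parity analysis of homomorphisms is related to Roberson's oddomorphisms \cite{Roberson}, and the use of the cops-and-robber characterization of treewidth follows \cite{DR,Neuen}.

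Section~2 collects counting identities and two probabilistic lemmas. Section~3 sets up the gadgets and proves the separation criterion, Proposition~\ref{prop:sep}, on which both constructions rest. Section~4 builds the strongly regular graphs and Section~5 the width-$k$ regular graphs. The main results are deduced in Section~6.

\section{Preliminaries}

\subsection{Rooted counts}
We write $\Gamma_H(w)$ for the neighborhood of $w$ in $H$, and $e(H)$ for the number of edges. The root of a rooted graph $H$ is denoted by $o$, and $H^\circ=V(H)\setminus\{o\}$. Isomorphisms and automorphisms of rooted graphs preserve the root. For a symmetric matrix $M$ indexed by a set $V$, and $u\in V$, put
\[
 \hom_u(H,M)=\sum_{\substack{f:V(H)\to V\\ f(o)=u}}\ \prod_{ww'\in E(H)}M(f(w),f(w')).
\]
When $M$ is the adjacency matrix of $G$ we write $\hom_u(H,G)$.

A rooted graph $K$ is \emph{prime} if $K-o$ is nonempty and connected. A prime is \emph{attached} if its root has a neighbor, and \emph{detached} otherwise. Let $\nu(K)$ be the number of nonisolated vertices of $K$. The \emph{pieces} of $H$ are the primes $H[Q\cup\{o\}]$, where $Q$ runs over the components of $H-o$. The count $\hom_u(H,M)$ is the product of the counts of the pieces, and the count of a detached prime does not depend on $u$.

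The next lemma is the rooted form of a standard expansion; see \cite{CDM}.

\begin{lemma}[quotient expansion]\label{lem:expansion}
For every graph $F$ there are rational numbers $\gamma_H$, indexed by the isomorphism types $H$ of quotients of $F$ with a chosen root, such that
\[
 \deg_F(u)=\sum_H\gamma_H\hom_u(H,G)
\]
for all $G$ and $u$. Each $\gamma_H$ is nonzero and has sign $(-1)^{|V(F)|-|V(H)|}$.
\end{lemma}
\begin{proof}
The number $|\Aut F|\deg_F(u)$ is the sum, over $w\in V(F)$, of the number of injective homomorphisms $F\to G$ with $w\mapsto u$. Apply M\"obius inversion on the partition lattice to each summand. A partition $\mathcal P$ has coefficient $\prod_{Q\in\mathcal P}(-1)^{|Q|-1}(|Q|-1)!$, whose sign is $(-1)^{|V(F)|-|\mathcal P|}$. Partitions with an edge inside a class contribute zero, and every rooted quotient arises from some $\mathcal P$ and $w$.
\end{proof}

\subsection{Treewidth and complete partitions}
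Treewidth does not increase under taking minors, and it is at least three exactly when there is a $K_4$-minor. We use two further standard facts.
\begin{itemize}
\item[(T1)] A rooted graph of treewidth at most $k$ has a vertex ordering, ending at the root, with the following property. For each $w\ne o$, let $Q_w$ be the component containing $w$ in the subgraph induced by $w$ and its predecessors. Then $Q_w$ has at most $k$ neighbors outside $Q_w$. (Take a perfect elimination ordering, ending at $o$, of a chordal supergraph with clique number at most $k+1$.)
\item[(T2)] A graph $H$ of treewidth greater than $k$ has a \emph{haven} \cite{ST}. This is a map assigning to every $Z\subseteq V(H)$ with $|Z|\le k+1$ the vertex set $\hav(Z)$ of a component of $H-Z$, so that $Z\subseteq Z'$ implies $\hav(Z')\subseteq\hav(Z)$.
\end{itemize}

\begin{lemma}\label{lem:srgwidth}
Every strongly regular graph is width-$2$ regular.
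\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix. It has constant row sums, and $A^2$ is a linear combination of $I$, $A$, and the all-ones matrix $J$. A rooted graph $H$ of treewidth at most two with $H^\circ\ne\varnothing$ has a nonroot vertex of degree at most two, by (T1). Summing over its image expresses $\hom_u(H,A)$ through rooted counts of minors of $H$ with fewer vertices, with coefficients independent of $u$. The lemma follows by induction.
\end{proof}

\begin{lemma}[four classes]\label{lem:four}
A graph $F$ has a complete $4$-partition if and only if $\htw(F)\ge3$. In that case some quotient of $F$ has no isolated vertex and at most one vertex of degree less than three.
\end{lemma}
\begin{proof}
If a quotient has a $K_4$-minor, the preimages of the four branch sets extend to a complete $4$-partition. Conversely, given such a partition, choose within each class one vertex from each component of the subgraph it induces, and identify these vertices. The four classes become connected, so this quotient has a $K_4$-minor.

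For the second statement, let $H$ have the fewest vertices among the quotients of $F$ with a complete $4$-partition. Two nonadjacent vertices in the same class could be identified. Hence every class of every complete $4$-partition of $H$ is a clique.

Let $V_1,\ldots,V_4$ be such a partition, and let $x\in V_1$ have degree at most two. Then $V_1\ne\{x\}$. If $x$ had no neighbor outside $V_1$, moving it to $V_2$ would give a complete $4$-partition with a class that is not a clique. Thus $V_1=\{x,a\}$, and $x$ has exactly one other neighbor $b$, say in $V_2$. Moving $x$ to $V_2$ gives a second complete $4$-partition, so $V_2=\{b\}$. We have shown that a vertex of degree at most two has degree exactly two, that its class always has two elements, and that its other neighbor always forms a class alone.

Suppose $y\ne x$ also has degree at most two. Each of $a,b$ forms a class alone in one of our two partitions, so $y\notin\{a,b\}$; say $V_3=\{y,c\}$. The other neighbor $z$ of $y$ forms a class alone in both partitions, so $V_4=\{z\}$. Completeness forces the edges $bc$, $az$, and $bz$. Now $\{x,y\},\{a,c\},\{b\},\{z\}$ is a complete $4$-partition whose first class is not a clique, a contradiction.
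\end{proof}

\subsection{Two probabilistic lemmas}
The first lemma uses the Fourier method for concentration functions, as in \cite{Halasz}. A \emph{signed sum} has coefficients $\pm1$ and may repeat terms.

\begin{lemma}[many scales]\label{lem:scales}
Let $b\ne0$, $r\ge0$, and $2\le P\le\Lambda$ be integers. Let $\mathcal C$ be a finite set of integers such that each of $b,bP,\ldots,bP^r$ is a signed sum of at most $\Lambda$ elements of $\mathcal C$. Let $c_1,\ldots,c_n$ be integers such that, for each $c\in\mathcal C$, at least $n_0$ of the $c_j$ equal $\pm c$. If $\eps_1,\ldots,\eps_n$ are independent uniform signs, then $\sum_j\eps_jc_j$ takes each value with probability at most
\[
 P^{-r}+\exp\bigl(-n_0/(8\Lambda^4)\bigr).
\]
\end{lemma}
\begin{proof}
Fourier inversion for the integer variable $\sum_jc_j(1+\eps_j)/2$ bounds the probability by
\[
 \int_0^1\prod_j|\cos(\pi\theta c_j)|\,d\theta.
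\]
Write $\|y\|$ for the distance from $y$ to the nearest integer, and recall that $|\cos\pi y|\le\exp(-2\|y\|^2)$. If $\|\theta c\|>1/(4\Lambda^2)$ for some $c\in\mathcal C$, the integrand is at most $\exp(-n_0/(8\Lambda^4))$. Otherwise $\|\theta bP^a\|\le1/(4P)$ for $0\le a\le r$. In this case $\|\theta bP^{a+1}\|=P\|\theta bP^a\|$ for $a<r$, and so $\|\theta b\|\le P^{-r}/4$. These $\theta$ form a set of measure at most $P^{-r}$.
\end{proof}

A sequence $\xi_1,\ldots,\xi_n$ of discrete random variables is \emph{$\rho$-spread} if, conditionally on any values of its predecessors, each $\xi_j$ takes each value with probability at most $\rho$. The Schwartz--Zippel argument applies to such sequences.

\begin{lemma}\label{lem:SZ}
A nonzero polynomial of degree at most $\ell$ vanishes at a $\rho$-spread sequence with probability at most $\ell\rho$.
\end{lemma}
\begin{proof}
Use induction on the number of variables. Let $a$ be the degree in the last variable. The leading coefficient has degree at most $\ell-a$, so it vanishes with probability at most $(\ell-a)\rho$. When it does not vanish, at most $a$ values of the last variable give a zero.
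\end{proof}

\section{Gadgets, switches, and the separation criterion}

\subsection{Blocks and gadgets}
Fix $\ell\ge4$. From now on $t$ is sufficiently large, asymptotic notation refers to $t\to\infty$, and implied constants may depend on $\ell$. Put
\[
 d=\lfloor\sqrt t\rfloor,\qquad m=2^d,\qquad r=t-d,\qquad L=t^2,\qquad N=4^t.
\]
Thus $m$ grows faster than every power of $t$, while $m=N^{o(1)}$. Let $X=\F_2^r\times\F_2^r$. For $x=(x',x'')$ and $y=(y',y'')$ in $X$, set
\[
 q(x)=x'\cdot x'',\qquad \langle x,y\rangle=x'\cdot y''+x''\cdot y'.
\]
For $0\le a\le r$, let $U_a$ be the subspace of $X$ in which $x'$ and $x''$ are supported on the first $a$ coordinates. Both of our graphs have the $N$-element vertex set
\[
 V=\Z_m\times\F_2^d\times X.
\]
Elements of $\Z_m$ are called \emph{indices}, and the vertex $(i,\alpha,x)$ lies in \emph{block} $i$.

Each construction specifies a family $\K$ of pairwise nonisomorphic primes, each with at most $\ell$ vertices and at least one edge. It also specifies a set of $O(t)$ \emph{types}, each having a \emph{shape} in $\K$. For every type, place $2L$ copies of its shape on the index set, all rooted at $0$ and otherwise disjoint. This uses $O(t^3)$ indices. Choose them so that their nonzero differences are all distinct in $\Z_m$; a greedy choice among the integers from $0$ to $O(t^9)<m/2$ achieves this.

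The translates of these copies are the \emph{gadgets}. The root of a gadget $C$ is its \emph{base}, and $C^\circ$ is its \emph{interior}. Because the differences are distinct, two gadgets share at most one index. Let $\Pi$ be the union of all gadgets. It is a graph on $\Z_m$ of maximum degree $O(t^3)$, and $\Pi[V(C)]=C$ for every gadget $C$.

In each gadget $C$ mark an edge $e_C$, incident with the base if $C$ is attached, and make this choice invariant under translation. Split the $2L$ gadgets of each type and base into $L$ pairs, called \emph{switches}.

\subsection{Labels and parity}
The nonempty sets $\Gamma_C(j)$, for gadgets $C$ containing $j$, are the \emph{stars} at $j$. They partition $\Gamma_\Pi(j)$. Such a star is \emph{inner} if $j\in C^\circ$, and is a \emph{base star} otherwise.

Each construction also chooses maps $\pi_j$ into $\F_2^d$, defined at least on $\Gamma_\Pi(j)\cup\{j\}$ and satisfying $\pi_j(j)=0$, and a function $D_C:X\to\{\pm1\}$ for each attached gadget. Write $\pi_j(\Theta)=\sum_{l\in\Theta}\pi_j(l)$ for a set $\Theta$ of indices. For an attached gadget $C$ with base $i$, and a vertex $u=(i,\alpha,x)$, put
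\[
 y_C=\pi_i(\Gamma_C(i)),\qquad \sigma_C(u)=(-1)^{\alpha\cdot y_C}D_C(x).
\]
A switch $\{C,C'\}$ of attached shape \emph{sees} $u$ if its base is the block of $u$ and $\sigma_C(u)=\sigma_{C'}(u)$. A switch of detached shape sees every vertex. The choices will satisfy two conditions.
\begin{itemize}
\item[(L1)] Every inner star $\Theta$ at $j$ has $\pi_j(\Theta)=0$, and every attached gadget $C$ has $y_C\ne0$.
\item[(L2)] For all distinct $u,v\in V$ and every type of attached shape, at least $L/8$ switches of that type see $u$ but not $v$.
\end{itemize}

\begin{definition}
Let $O$ be a set of edges on $\Z_m$. We say that $O$ is \emph{closed at $j$} if $\pi_j(\Gamma_O(j))=0$, and \emph{tidy at $j$} if $\Gamma_O(j)$ is a union, possibly empty, of inner stars at $j$.
\end{definition}

\begin{lemma}[all or none]\label{lem:allnone}
Let $Q$ be a connected set of vertices of a gadget $C$, and let $O$ be tidy at every index in $Q$. Then $O$ contains all or none of the edges of $C$ that meet $Q$. If $Q$ contains the base, then $O$ contains none of them.
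\end{lemma}
\begin{proof}
The stars at $j\in Q$ are disjoint. So $\Gamma_O(j)$ contains all or none of $\Gamma_C(j)$, and none if $j$ is the base. Adjacent indices in $Q$ share an edge, so the same alternative holds throughout $Q$.
\end{proof}

Let $H$ be a rooted graph and $\varphi:V(H)\to\Z_m$ a map for which the labels below are defined. We call $\varphi$ \emph{balanced on $H$} if
\begin{equation}\label{eq:balanced}
 \sum_{w'\in\Gamma_H(w)}\pi_{\varphi(w)}(\varphi(w'))=0\qquad\text{for every }w\in H^\circ.
\end{equation}
The \emph{odd image} of $E\subseteq E(H)$ is the set $O$ of pairs of distinct indices that are the image of an odd number of edges in $E$. Since $\pi_j(j)=0$,
\begin{equation}\label{eq:odd}
 \pi_j(\Gamma_O(j))=\sum_{w\in\varphi^{-1}(j)}\ \sum_{w':\,ww'\in E}\pi_j(\varphi(w')).
\end{equation}
In particular, if $\varphi$ is balanced, then the odd image of $E(H)$ is closed at every index other than $\varphi(o)$.

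\subsection{The separation criterion}
Give each switch $\omega$ an independent uniform sign $\eps_\omega$. A function $Y$ of the signs can be written uniquely as $Y_0+\eps_\omega\,\partial_\omega Y$, where $Y_0$ and $\partial_\omega Y$ do not depend on $\eps_\omega$.

\begin{proposition}[separation]\label{prop:sep}
Assume \textup{(L2)}. Let $Y_K(u)$, for $K\in\K$ and $u\in V$, be real functions of the signs, not depending on $u$ when $K$ is detached. Suppose that some switches are declared \emph{safe for $z$}, for each index $z$, and that integers $c_\tau(u)$ are given for each type $\tau$, with the following properties.
\begin{itemize}
\item[\textup{(S1)}] For all $i,z$, at most three switches with base $i$ are not safe for $z$.
\item[\textup{(S2)}] Let $\omega$ have type $\tau$ and shape $K$ and be safe for the block of $u$. Let $H\in\K$ satisfy $\nu(H)\le\nu(K)$. If $H=K$ and $\omega$ sees $u$, then $\partial_\omega Y_H(u)$ is a constant equal to $\pm c_\tau(u)$. Otherwise $\partial_\omega Y_H(u)=0$.
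\item[\textup{(S3)}] For all $K$ and $u$, there are integers $b\ne0$ and $32\le P\le4^\ell$ such that each of $b,bP,\ldots,bP^r$ is a signed sum of at most $2^\ell$ numbers $c_\tau(u)$ with $\tau$ of shape $K$.
\end{itemize}
Let $\Phi$ be a nonrandom polynomial of degree at most $\ell$, in variables indexed by $\K$, that involves the variable of some attached prime. Then, with probability $1-o(1)$, the $N$ values $\Phi\bigl((Y_K(u))_{K\in\K}\bigr)$ are pairwise distinct.
\end{proposition}
\begin{proof}
Fix $u\ne v$. List the variables $Y_K(u)$ for all $K$, and $Y_K(v)$ for attached $K$, in nondecreasing order of $\nu(K)$. We claim that this list is $2^{1-5r}$-spread.

Consider an entry $Y_K(u)$; the entries $Y_K(v)$ are treated symmetrically. Take the switches of shape $K$ that are based at the block of $u$ and are safe for the blocks of both $u$ and $v$. If $K$ is attached, keep only those that see $u$ but not $v$. Call the resulting set $\Omega$. By (L2) and (S1), it contains at least $L/8-6\ge L/10$ switches of every type of shape $K$.

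Fix all signs outside $\Omega$. By (S2), this determines every earlier entry of the list, and $Y_K(u)$ becomes a constant plus $\sum_{\omega\in\Omega}\pm c_{\tau(\omega)}(u)\eps_\omega$, where $\tau(\omega)$ is the type of $\omega$. By (S3), Lemma~\ref{lem:scales} applies with $\Lambda=4^\ell$ and $n_0=t^2/10$. Each value therefore has conditional probability at most
\[
 32^{-r}+\exp\bigl(-t^2/(80\Lambda^4)\bigr)\le2^{1-5r}.
\]
This proves the claim.

The difference between the values of $\Phi$ at $u$ and at $v$ is a polynomial in the listed variables. It is nonzero because $\Phi$ involves an attached prime. By Lemma~\ref{lem:SZ} and a union bound, some two values coincide with probability at most
\[
 N^2\ell\,2^{1-5r}=\ell\,2^{1-t+5d}=o(1).\qedhere
\]
\end{proof}

\section{Strongly regular graphs}
Call a rooted graph \emph{reduced} if every nonroot vertex has degree at least three. In this section $\K$ consists of all reduced primes on at most $\ell$ vertices. The types of shape $K$ are the triples $(K,a,T)$ with $0\le a\le r$ and $T\subseteq K^\circ$.

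\subsection{The labels}
Strong regularity will require each $\pi_j$ to be a bijection. This creates relations among the labels besides those prescribed in (L1), and we must limit their effect. A gadget $C$ of shape $K$ is \emph{$z$-spoiled} if $z\notin C^\circ$ and there is an edge set $O\ne E(C)$ on $\Z_m$ that contains $e_C$, covers at most $\nu(K)$ indices, and is closed at every index other than $z$.

\begin{lemma}[choice of labels]\label{lem:labels}
There are bijections $\pi_j:\Z_m\to\F_2^d$ with $\pi_j(j)=0$, and functions $D_C$, such that \textup{(L1)} and \textup{(L2)} hold and, for all $i,z$, at most two gadgets with base $i$ are $z$-spoiled.
\end{lemma}
\begin{proof}
Choose the $\pi_j$ independently, as follows. First choose the restriction to $\Gamma_\Pi(j)$ uniformly among the maps under which every inner star sums to zero. The sum over any subset that is not a union of inner stars is then uniform, and the sums over the base stars are independent. Inner stars have at least three elements. Hence, with probability $1-O(t^6/m)\ge1/2$, the labels are distinct and nonzero and every base star has nonzero sum. Condition on this event, put $\pi_j(j)=0$, and extend to a bijection uniformly at random. Then (L1) holds.

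If $\Theta\subseteq\Z_m\setminus\{j\}$ has at most $\ell$ elements and is not a union of inner stars, then
\begin{equation}\label{eq:accident}
 \Pr\bigl(\pi_j(\Theta)=0\bigr)\le2/m.
\end{equation}
For $\Theta\subseteq\Gamma_\Pi(j)$, this holds because the conditioning at most doubles probabilities. Otherwise, reveal last the label of an element of $\Theta\setminus\Gamma_\Pi(j)$; it is uniform on at least $m/2$ values.

Let the $D_C$ be independent uniformly random functions. Fix distinct $u,v$ in block $i$. Before conditioning, the pairs $(\sigma_C(u),\sigma_C(v))$, for attached $C$ with base $i$, are independent and uniform on $\{\pm1\}^2$. Indeed, if $u$ and $v$ have different $X$-coordinates, this follows from the choice of $D_C$. If not, $\sigma_C(u)\sigma_C(v)$ is a nontrivial character of the uniform vector $y_C$, and $D_C$ supplies an independent common sign. Thus the $L$ switches of a given type of attached shape with base $i$ independently see $u$ but not $v$, each with probability $1/4$. By Chernoff's bound, after conditioning, fewer than $L/8$ do so with probability at most $2e^{-L/32}$. Since $L=t^2$, a union bound gives (L2) for all pairs within blocks with probability $1-o(1)$. Pairs in different blocks are then covered too, because such a switch sees no vertex outside its own block.

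Finally, fix $i,z$ and three gadgets $C_1,C_2,C_3$ with base $i$. Suppose they are $z$-spoiled, with witnesses $O_1,O_2,O_3$. We may replace $O_p$ by its connected component containing $e_{C_p}$. This component still differs from $E(C_p)$, since $E(C_p)$ alone covers the permitted number of indices.

Each $O_p$ fails to be tidy at some index in $C_p^\circ$. Otherwise Lemma~\ref{lem:allnone} gives $O_p\supseteq E(C_p)$, so $O_p$ covers exactly the nonisolated vertices of $C_p$. Every edge of $O_p$ then meets $C_p^\circ$, lies in $\Pi$ by tidiness, and hence lies in $C_p$. This contradicts $O_p\ne E(C_p)$.

Let $Z$ be the set of at most $3\ell$ indices covered by the three witnesses. Call a component of $\Pi[Z]$ \emph{free} if it avoids $z$ and the three interiors, and let $n$ be the number of free components. A witness that meets a free component is connected and also meets an interior, so it has an edge leaving that component. This edge is not in $\Pi$, so the witness is not tidy at its ends. The three interiors are disjoint and avoid $z$. We have therefore found $n+3$ distinct indices, all different from $z$, at each of which some witness is closed but not tidy. For a fixed triple of edge sets, this has probability at most $(2/m)^{n+3}$, by \eqref{eq:accident} and independence.

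There are at most $m^nt^{O(1)}$ triples with $n$ free components. To specify one, choose an index in each component, in at most $m$ ways if the component is free and $O(1)$ ways otherwise. Then reach the rest of $Z$ along edges of $\Pi$, and choose three edge sets on $Z$ in $O(1)$ ways. Summing over $n$, over $i,z$, and over the $O(t^9)$ choices of gadgets gives total probability at most $m^2t^{O(1)}m^{-3}=o(1)$.
\end{proof}

Fix such a choice. A switch is \emph{safe for $z$} if neither of its gadgets is $z$-spoiled or has $z$ in its interior. Gadgets with a common base have disjoint interiors, so (S1) holds.

\subsection{The Hadamard matrix}
Let $W(x,y)=(-1)^{\langle x,y\rangle}$. This is a symmetric Hadamard matrix indexed by $X$: its entries are $\pm1$ and its rows are orthogonal. The bound $p\ge5$ in the next lemma is the source of the exponent $5/2$.

\begin{lemma}[a large Gauss sum]\label{lem:gauss}
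Let $K\in\K$ and $h=|K^\circ|$. There are $\delta\in\F_2^{K^\circ}$ and an integer $p$ with $5\le p\le2h$ such that, for all $x_o\in X$ and $0\le a\le r$,
\[
 \sum_{(x_w)\in U_a^{K^\circ}}\ \prod_{w\in K^\circ}(-1)^{\delta_wq(x_w)}\prod_{ww'\in E(K)}W(x_w,x_{w'})=\pm2^{pa}.
\]
\end{lemma}
\begin{proof}
Work over $\F_2$. Let $M$ be the adjacency matrix of $K-o$ with $\delta$ placed on the diagonal, and let $b$ be the indicator vector of $\Gamma_K(o)$. The sum factors over the first $a$ coordinates, and each factor has the form
\[
 \sum_{\xi,\eta\in\F_2^h}(-1)^{\xi^\top M\eta+\theta'b\cdot\eta+\theta''b\cdot\xi}
 =2^h\sum_{\eta:\,M\eta=\theta''b}(-1)^{\theta'b\cdot\eta},
 \qquad\theta',\theta''\in\F_2.
\]
Suppose $b$ is orthogonal to $\ker M$. Since $M$ is symmetric, $b$ then lies in its column space. The last sum runs over a coset of $\ker M$ on which $b\cdot\eta$ is constant, so the factor equals $\pm2^p$ with $p=2h-\rank M$. It remains to choose $\delta$ so that $b\perp\ker M$ and $p\ge5$. As $K$ is reduced, $h\ge3$.

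If $h\ge5$, choose the diagonal entries successively so that every leading principal minor equals $1$. Then $M$ is invertible and $p=h$. If $h=3$, then $K=K_4$. Taking $\delta=\one$ gives $M=J$, $b=\one$, and $p=5$.

Let $h=4$. We can number $K^\circ$ so that vertices $1,2$ are both adjacent to $3,4$ and $b_1=b_2$. Indeed, if $K-o$ has two nonadjacent vertices, both are adjacent to all three other vertices of $K$. If $K-o$ is complete, any two vertices with equal entries of $b$ will do. Put $\delta_1=\delta_2=M_{12}$, so that rows $1$ and $2$ agree. Put $\delta_3=0$, so that the principal minor on $\{1,3\}$ is $1$, and choose $\delta_4$ to make the principal minor on $\{1,3,4\}$ equal to $1$. Then $\ker M$ is spanned by $(1,1,0,0)$, which is orthogonal to $b$, and $p=5$.
\end{proof}

Fix $\delta$ and $p$ for each $K$. For a type $(K,a,T)$ and $w\in K^\circ$, define the sign function
\[
 g_w(x)=\begin{cases}
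 (-1)^{\delta_wq(x)},&w\notin T,\\
 (-1)^{\delta_wq(x)}\bigl(1-2\cdot\one_{U_a}(x)\bigr),&w\in T,
 \end{cases}
\]
and put
\[
 \psi_{K,a,T}(x_o)=\sum_{(x_w)\in X^{K^\circ}}\ \prod_{w\in K^\circ}g_w(x_w)\prod_{ww'\in E(K)}W(x_w,x_{w'}).
\]
The two versions of $g_w$ differ by $2(-1)^{\delta_wq}\one_{U_a}$. Hence Lemma~\ref{lem:gauss} gives, for every $x\in X$,
\begin{equation}\label{eq:chain}
 \sum_{T\subseteq K^\circ}(-1)^{|T|}\psi_{K,a,T}(x)=\pm2^h2^{pa}.
\end{equation}

We now define Hadamard matrices $B_{jl}$ indexed by $X$, always keeping $B_{lj}=B_{jl}^\top$. Put
\[
 B_{jj}(x,y)=(-1)^{q(x+y)}=(-1)^{q(x)}W(x,y)(-1)^{q(y)}.
\]
For $j\ne l$, start with $B_{jl}=W$. Let $C$ be a gadget in the switch $\omega$. Identifying $C$ with its shape assigns a function $g_j$ to each $j\in C^\circ$. If $C$ is attached, assign $g_i=D_C$ to its base $i$. For every nonisolated vertex $j$ of $C$, choose one edge $jl$ of $C$ and multiply each row $x$ of $B_{jl}$ by $g_j(x)$. Also multiply the matrix on $e_C$ by $\eps_\omega$. Gadgets are edge-disjoint, so after this has been done for all of them,
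\begin{equation}\label{eq:product}
 \prod_{jl\in E(C)}B_{jl}(x_j,x_l)=\eps_\omega\prod_jg_j(x_j)\prod_{jl\in E(C)}W(x_j,x_l),
\end{equation}
where $j$ in the middle product runs over the nonisolated vertices of $C$. Define a matrix $S$ indexed by $V$ by
\begin{equation}\label{eq:S}
 S\bigl((i,\alpha,x),(j,\beta,y)\bigr)=(-1)^{\alpha\cdot\pi_i(j)+\beta\cdot\pi_j(i)}B_{ij}(x,y).
\end{equation}

\begin{lemma}[strong regularity]\label{lem:srg}
For every choice of signs, $S$ is symmetric, has unit diagonal, and satisfies $S\one=2^t\one$ and $S^2=4^tI$. Hence $(J-S)/2$ is the adjacency matrix of a strongly regular graph $G$ with the parameters in Theorem~\ref{thm:t}.
\end{lemma}
\begin{proof}
Symmetry and the diagonal are immediate. In a row sum of \eqref{eq:S}, the sum over $\beta$ vanishes unless $\pi_j(i)=0$, that is, unless $j=i$. What remains is $m\sum_y(-1)^{q(x+y)}=m2^r=2^t$.

In the inner product of rows $(i,\alpha,x)$ and $(i^*,\alpha^*,x^*)$, the sum over $\beta$ vanishes unless $\pi_j(i)=\pi_j(i^*)$, that is, unless $i=i^*$. In that case the inner product is
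\[
 m\sum_j(-1)^{(\alpha+\alpha^*)\cdot\pi_i(j)}\sum_yB_{ij}(x,y)B_{ij}(x^*,y).
\]
Since the $B_{ij}$ are Hadamard and $\pi_i$ is a bijection, this equals $m^24^r=4^t$ if $(\alpha,x)=(\alpha^*,x^*)$, and zero otherwise.

Thus $A=(J-S)/2$ has row sums $(4^t-2^t)/2$ and satisfies $A^2=4^{t-1}I+(4^{t-1}-2^{t-1})J$.
\end{proof}

\subsection{The effect of a switch}
For $K\in\K$, $u=(z,\alpha,x)$, and a type $\tau=(K,a,T)$, put
\[
 Y_K(u)=\hom_u(K,S),\qquad c_\tau(u)=2|\Aut K|\,m^{|K^\circ|}\psi_{K,a,T}(x).
\]

\begin{lemma}[variation of signed counts]\label{lem:varS}
These quantities satisfy \textup{(S2)} and \textup{(S3)}.
\end{lemma}
\begin{proof}
Write $h=|K^\circ|$. Property (S3) follows from \eqref{eq:chain}, with $P=2^p$ and $b=2^{h+1}|\Aut K|m^h$.

For (S2), let $\omega=\{C,C'\}$ have type $\tau$ and be safe for $z$, and let $\nu(H)\le\nu(K)$. In the sum defining $Y_H(u)$, write $f(w)=(\varphi(w),\alpha_w,x_w)$ and group the terms by $\varphi$. Summation over the $\alpha_w$ with $w\in H^\circ$ gives zero unless $\varphi$ is balanced on $H$. Let $\varphi$ be balanced, and let $O$ be the odd image of $E(H)$. The contribution of $\varphi$ can depend on $\eps_\omega$ only if $O$ contains $e_C$ or $e_{C'}$.

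Suppose $e_C\in O$. The set $O$ covers at most $\nu(H)\le\nu(K)$ indices and is closed away from $z$. Since $C$ is not $z$-spoiled and $z\notin C^\circ$, we have $O=E(C)$. Hence $\varphi$ maps the nonisolated vertices of $H$ bijectively onto those of $C$, and maps $E(H)$ onto $E(C)$.

If $K$ is detached, then $\varphi(o)=z\notin C^\circ$ shows that the root of $H$ is isolated, so $H=K$. If $K$ is attached, consider the nonisolated vertex of $H$ mapped to the base. Its sum in \eqref{eq:balanced} is $y_C\ne0$, so it is the root. Again $H=K$, and now $z$ is the base of $C$.

Conversely, suppose that $H=K$, and that $z$ is the base if $K$ is attached. There are $|\Aut K|$ maps $\varphi$ of the kind just described, and they are balanced by (L1). By \eqref{eq:product}, each contributes $\eps_\omega m^h\sigma_C(u)\psi_{K,a,T}(x)$, where we read $\sigma_C(u)=1$ for detached $K$. Adding the maps onto $C'$ gives
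\[
 \partial_\omega Y_K(u)=|\Aut K|\,m^h\bigl(\sigma_C(u)+\sigma_{C'}(u)\bigr)\psi_{K,a,T}(x),
\]
which proves (S2).
\end{proof}

\subsection{From signed counts to $F$-degrees}
Eliminating vertices of degree at most two is a familiar way to reduce subgraph counts in strongly regular graphs; see, for example, \cite{LWYC}. We must check that the terms depending on the root do not cancel.

\begin{proposition}[a surviving term]\label{prop:polyS}
For each graph $F$ on at most $\ell$ vertices, there is a polynomial $\Phi_F(s;Y)$, independent of $t$ and of degree at most $\ell$ in $Y=(Y_K)_{K\in\K}$, such that in $G$,
\[
 \deg_F(u)=\Phi_F\bigl(2^t;(Y_K(u))_{K\in\K}\bigr).
\]
If $F$ has a complete $4$-partition and $t$ is large, then $\Phi_F(2^t;Y)$ involves the variable of an attached prime.
\end{proposition}
\begin{proof}
Expanding the adjacency matrix $(J-S)/2$ in Lemma~\ref{lem:expansion} gives
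\begin{equation}\label{eq:signed}
 \deg_F(u)=\sum_H\gamma_H2^{-e(H)}\sum_{H'}(-1)^{e(H')}\hom_u(H',S),
\end{equation}
where $H'$ runs over the spanning subgraphs of $H$. If $H'$ is reduced, its count is the monomial in the $Y_K(u)$ given by its pieces. Nonisomorphic reduced graphs give different monomials.

If $H'$ is not reduced, sum over the image of a nonroot vertex of degree at most two, and write $s=2^t$. By Lemma~\ref{lem:srg}, degrees $0$, $1$, and $2$ produce the factors $s^2$, $s$, and $s^2$. In the last case the two neighbors become identified. Any resulting loop or pair of parallel edges can be deleted, since $S$ has unit diagonal and entries $\pm1$. Repeating this step expresses $\hom_u(H',S)$ as a monomial times a positive power of $s$. Fixing one such expression for each $H'$ turns \eqref{eq:signed} into the polynomial $\Phi_F$. Only reduced $H'$ contribute to $\Phi_F(0;Y)$.

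Suppose $F$ has a complete $4$-partition. By Lemma~\ref{lem:four}, some rooted quotient of $F$ is reduced and has a nonisolated root. Choose such a quotient $H$ with the most edges. Both properties persist when edges are added, so no other rooted quotient has a spanning subgraph isomorphic to $H$. The monomial of $H$ therefore has coefficient $\gamma_H(-1/2)^{e(H)}\ne0$ in $\Phi_F(0;Y)$. Its coefficient in $\Phi_F(s;Y)$ is thus a nonzero polynomial in $s$, which does not vanish at $2^t$ for large $t$. This monomial involves an attached prime because the root of $H$ is not isolated.
\end{proof}

\section{Width-$k$ regular graphs}
Fix $k\ge2$ and assume $\ell\ge k+2$. A \emph{pendant part} of a connected rooted graph $H$ is a graph $H[Q\cup\{j\}]$, rooted at $j$, where $j\in V(H)$ and $Q$ is a component of $H-j$ not containing $o$. The case $j=o$ is allowed.

In this section $\K$ consists of the attached primes on at most $\ell$ vertices all of whose pendant parts have treewidth greater than $k$. It contains the rooted graph $K_\ell$. Each $K\in\K$ is a pendant part of itself, so $|K^\circ|\ge k+1\ge3$. The types of shape $K$ are the pairs $(K,a)$ with $0\le a\le r$.

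\subsection{The graph}
\begin{lemma}[invariant labels]\label{lem:labelsW}
The maps $\pi_j$ on $\Gamma_\Pi(j)\cup\{j\}$ and the functions $D_C$ can be chosen invariant under translation of indices, with each $D_C$ equal to a character of $X$ up to sign, so that \textup{(L1)} and \textup{(L2)} hold, together with
\begin{itemize}
\item[\textup{(L3)}] If $O\subseteq E(\Pi)$ is closed at $j$ and $|\Gamma_O(j)|\le\ell^3$, then $O$ is tidy at $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\pi_0$ on $\Gamma_\Pi(0)$ uniformly among the maps under which every inner star sums to zero. Put $\pi_0(0)=0$ and $\pi_j(l)=\pi_0(l-j)$. There are $t^{O(1)}$ subsets of $\Gamma_\Pi(0)$ of size at most $\ell^3$, and each one that is not a union of inner stars sums to zero with probability $1/m$. So (L3), and with it (L1), holds with probability $1-o(1)$.

For each gadget $C$ with base $0$, choose $b_C\in\F_2$ and $z_C\in X$ independently and uniformly. Use $D_C(x)=(-1)^{b_C+\langle z_C,x\rangle}$ for $C$ and all its translates. For distinct $u,v$ in one block, $\sigma_C(u)\sigma_C(v)$ is a nontrivial character of $(y_C,z_C)$, and $b_C$ supplies an independent common sign. The pairs $(\sigma_C(u),\sigma_C(v))$, for $C$ based at that block, are therefore independent and uniform. Now (L2) follows by Chernoff's bound as in Lemma~\ref{lem:labels}.
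\end{proof}

For the moment, give every gadget its own sign $\eps_C$. Define a graph $G_\eps$ on $V$ with edges only between blocks that are adjacent in $\Pi$. If $ij$ is an edge of a gadget $C$ of type $(K,a)$, the adjacency entry of $(i,\alpha,x)$ and $(j,\beta,y)$ is
\begin{equation}\label{eq:adjW}
 \one_{U_a}(x+y)\,\frac{1+\chi\,(-1)^{\alpha\cdot\pi_i(j)+\beta\cdot\pi_j(i)}}2.
\end{equation}
Here $\chi=1$ if $ij\ne e_C$, and $\chi=\eps_CD_C(x)$ if $ij=e_C$, with the ends named so that $i$ is the base.

Let $u=(z,\alpha,x)$. A homomorphism $H\to G_\eps$ with $o\mapsto u$ lies over a homomorphism $\varphi:H\to\Pi$ with $\varphi(o)=z$. Expand the product of the entries \eqref{eq:adjW}, sum over the $\F_2^d$-coordinates of the nonroot vertices, and apply \eqref{eq:odd} at $z$. This shows that the number of homomorphisms over $\varphi$ is
\begin{equation}\label{eq:over}
 2^{-e(H)}m^{|H^\circ|}\sum_{H'}n_{\varphi,H'}(x)\,(-1)^{\alpha\cdot\pi_z(\Gamma_O(z))}\prod_{C:\,e_C\in O}\eps_C.
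\end{equation}
The sum is over the spanning subgraphs $H'$ on which $\varphi$ is balanced, and $O$ is the odd image of $E(H')$. The integer $n_{\varphi,H'}(x)$ is the sum, over the $X$-coordinates of the nonroot vertices, of the product of the indicators from all edges of $H$ and the factors $D_C$ from the edges of $H'$ lying over marked edges. It depends on neither $\alpha$ nor the signs $\eps_C$.

\subsection{Counts that cannot vary}
Call a rooted graph $H$ \emph{inert} if, whenever a homomorphism $\varphi:H\to\Pi$ is balanced on a spanning subgraph $H'$, the odd image of $E(H')$ is empty.

\begin{lemma}\label{lem:inert}
If $H$ is inert, then $\hom_u(H,G_\eps)$ depends on neither $u$ nor $\eps$. If also $|V(H)|\le\ell$, this common value is $N^{|H^\circ|-o(1)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:over}, the count does not depend on $\alpha$ or $\eps$. Translating the argument of $D_C$ changes it only by a constant sign. So the map $(j,\beta,y)\mapsto(j+j_0,\beta,y+y_0)$ is an isomorphism from $G_\eps$ to some $G_{\eps'}$, and the count does not depend on $z$ or $x$ either.

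The count is at most $N^{|H^\circ|}$. For a lower bound, let $\varphi$ map $H$ injectively into a gadget of type $(K_\ell,r)$ with $\varphi(o)=z$. Since $H$ is inert, only the edgeless $H'$ occurs in \eqref{eq:over}. As $U_r=X$, exactly $2^{-e(H)}(N/m)^{|H^\circ|}$ homomorphisms lie over $\varphi$.
\end{proof}

\begin{proposition}[small treewidth]\label{prop:smalltw}
Every rooted graph of treewidth at most $k$, of any order, is inert. Consequently every $G_\eps$ is width-$k$ regular.
\end{proposition}
\begin{proof}
For each pendant part $R$ of each gadget, fix a haven $\hav_R$ as in (T2). For $Z\subseteq\Z_m$ with $|Z|\le k+1$, abbreviate $\hav_R(Z\cap V(R))$ to $\hav_R(Z)$. The \emph{$Z$-refuge} of a gadget $C$ is the union of those components of $C-Z$ that contain the base or contain $\hav_R(Z)$ for some pendant part $R$ of $C$. Refuges shrink as $Z$ grows. If $|Z\cap V(C)|\le1$, the refuge is all of $V(C)\setminus Z$. Indeed, a component $Q$ of $C-j$ that avoids the base equals $\hav_R(\{j\})$ for $R=C[Q\cup\{j\}]$.

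Call $O\subseteq E(\Pi)$ \emph{$Z$-confined} if, for every gadget $C$, no edge of $O\cap E(C)$ meets the $Z$-refuge of $C$. For $Z\subseteq Z'$ with $|Z'|\le k+1$, we have three observations.
\begin{itemize}
\item[(a)] A $Z$-confined set is $Z'$-confined. So is any set of edges with both ends in $Z'$, and any symmetric difference of $Z'$-confined sets.
\item[(b)] A $Z$-confined set has edges only in gadgets that meet $Z$ in at least two indices.
\item[(c)] If $O$ is $Z'$-confined and closed at every index outside $Z$, then $O$ is $Z$-confined.
\end{itemize}
The first two follow from the properties of refuges. For (c), note that at most $\binom{k+1}2$ gadgets meet $Z'$ twice. By (b), $O$ has maximum degree at most $\ell^3$, so it is tidy outside $Z$ by (L3). Let $Q$ be a component of $C-Z$ in the $Z$-refuge. By Lemma~\ref{lem:allnone}, $O$ contains all or none of the edges of $C$ meeting $Q$, and none if $Q$ contains the base. If $Q\supseteq\hav_R(Z)$, then $Q$ contains the nonempty set $\hav_R(Z')$. Some edge of $C$ meets this set, and that edge is not in $O$. So again $O$ contains none, proving (c).

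Now let $H$ have treewidth at most $k$, and let $\varphi:H\to\Pi$ be balanced on a spanning subgraph $H'$. Order $H'$ as in (T1). For $w\ne o$, let $O_w$ be the odd image of the set of edges of $H'$ meeting $Q_w$, and let $Z_w$ be the image of the set of outside neighbors of $Q_w$. Thus $|Z_w|\le k$. We show by induction that $O_w$ is $Z_w$-confined.

Put $Z'=Z_w\cup\{\varphi(w)\}$. Every component of $Q_w-w$ has the form $Q_{w'}$ with $w'$ earlier than $w$ and $Z_{w'}\subseteq Z'$. An edge meeting $Q_w$ either meets exactly one of these components or joins $w$ to an outside neighbor of $Q_w$. By (a) and induction, $O_w$ is $Z'$-confined. If an end of an edge meeting $Q_w$ is mapped outside $Z_w$, then it lies in $Q_w$, so all its edges are counted and it satisfies \eqref{eq:balanced}. By \eqref{eq:odd}, $O_w$ is closed outside $Z_w$. Observation (c) completes the induction.

Every component of $H'-o$ has the form $Q_w$ with $|Z_w|\le1$, and then $O_w=\varnothing$ by (b). Each edge of $H'$ meets exactly one such component, so the odd image of $E(H')$ is empty.
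\end{proof}

\subsection{Counts that do vary}
From now on, put $\eps_C=\eps_{C'}=\eps_\omega$ for each switch $\omega=\{C,C'\}$. A switch is \emph{safe for $z$} if neither of its interiors contains $z$, so (S1) holds. For $K\in\K$ with $h=|K^\circ|$, put
\[
 Y_K(u)=\hom_u(K,G_\eps),\qquad c_{(K,a)}(u)=2^{1-e(K)}|\Aut K|\,m^h4^{ah}.
\]
For large $t$ the numbers $c_{(K,a)}(u)$ are integers.

\begin{lemma}[variation of homomorphism counts]\label{lem:varW}
These quantities satisfy \textup{(S2)} and \textup{(S3)}.
\end{lemma}
\begin{proof}
Property (S3) holds with $b=c_{(K,0)}(u)$ and $P=4^h\ge64$.

Let $u=(z,\alpha,x)$, let $\omega=\{C,C'\}$ have type $(K,a)$ and be safe for $z$, and let $H\in\K$ satisfy $\nu(H)\le\nu(K)$. Consider a term of \eqref{eq:over} with $e_C\in O$. The set $O$ is closed away from $z$ and has maximum degree at most $\ell$. It is therefore tidy on $C^\circ$, and Lemma~\ref{lem:allnone} gives $O\supseteq E(C)$. Hence $\varphi$ is a bijection onto $V(C)$. Since $\Pi[V(C)]=C$, it follows that $H'=H$ and that $\varphi$ maps $E(H)$ onto $E(C)$. The vertex mapped to the base is the root, because $y_C\ne0$. Thus $H=K$ and $z$ is the base.

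In that case there are $|\Aut K|$ such maps, all balanced. Since $K$ is connected, the indicators say exactly that every $X$-coordinate lies in $x+U_a$. Each map therefore contributes $2^{-e(K)}m^h4^{ah}\sigma_C(u)\eps_\omega$. Adding the contribution of $C'$ proves (S2).
\end{proof}

\begin{proposition}[a dominant term]\label{prop:polyW}
Let $F$ have at most $\ell$ vertices and satisfy $\htw(F)>k$. Then, in $G_\eps$, the $F$-degree of $u$ is a nonconstant polynomial of degree at most $\ell$ in $(Y_K(u))_{K\in\K}$, with coefficients depending on neither $u$ nor $\eps$.
\end{proposition}
\begin{proof}
First, a detached prime on at most $\ell$ vertices is inert. Its root has no edges, so by \eqref{eq:odd} the odd images in question are closed at every index. They are tidy everywhere by (L3), and empty by Lemma~\ref{lem:allnone} applied with $Q=V(C)$.

Let $H$ be a rooted quotient of $F$. Delete the components that avoid the root. Then, as long as there is a pendant part of treewidth at most $k$, delete its nonroot vertices. By Lemma~\ref{lem:inert} and Proposition~\ref{prop:smalltw}, each deletion removes a constant factor from $\hom_u(H,G_\eps)$. All pieces of the remaining graph belong to $\K$. Hence $\hom_u(H,G_\eps)$ is a constant $\eta_H$ times a monomial in the $Y_K(u)$. Here $\eta_H=N^{n_H-o(1)}$, where $n_H$ is the number of deleted vertices. Substitution in Lemma~\ref{lem:expansion} gives the polynomial.

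Some quotient of $F$ has treewidth greater than $k$, and hence has a $2$-connected subgraph of treewidth greater than $k$. Place the root in this subgraph. No deletion touches the subgraph, so the resulting monomial is nonconstant. Its coefficient is $\sum\gamma_H\eta_H$, summed over the rooted quotients that give the same monomial. For these quotients $|V(H)|-n_H$ is fixed. Those with the most vertices have coefficients $\gamma_H$ of the same sign, and their terms exceed all other terms by a factor $N^{1-o(1)}$. The sum is therefore nonzero for large $t$.
\end{proof}

\section{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:t}]
Take the graph $G$ of Section~4 with random signs. It has the required parameters by Lemma~\ref{lem:srg}. Lemmas~\ref{lem:labels} and~\ref{lem:varS} verify the hypotheses of Proposition~\ref{prop:sep}. By Proposition~\ref{prop:polyS}, for each $F$ on at most $\ell$ vertices with a complete $4$-partition, $G$ is $F$-irregular with probability $1-o(1)$.

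Now let $F$ be any graph on $n$ vertices, where $4\le n\le\ell$. By inclusion--exclusion over its nonedges, the number of induced copies of $F$ through $u$ is a linear combination of the numbers $\deg_{F'}(u)$ with $|V(F')|=n$, in which $\deg_{K_n}(u)$ has nonzero coefficient. The variable of the rooted graph $K_n$ arises in \eqref{eq:signed} only from $H'=K_n$. It therefore occurs in $\Phi_{K_n}$, with a nonzero constant coefficient, and in no other $\Phi_{F'}$. So Proposition~\ref{prop:sep} applies to the induced count as well.

There are only finitely many patterns on at most $\ell$ vertices, so for large $t$ one choice of signs works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Theorem~\ref{thm:t}. If $F$ has no complete $4$-partition, then all its quotients have treewidth at most two by Lemma~\ref{lem:four}. By Lemmas~\ref{lem:expansion} and~\ref{lem:srgwidth}, $\deg_F$ is then constant on every strongly regular graph.
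\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
If $\htw(F)\le k$, then $\deg_F$ is constant on every width-$k$ regular graph by Lemma~\ref{lem:expansion}. For the converse we may assume $\ell\ge k+2$. Take the graph $G_\eps$ of Section~5 with random signs on the switches. It is width-$k$ regular by Proposition~\ref{prop:smalltw}. Lemmas~\ref{lem:labelsW} and~\ref{lem:varW} verify the hypotheses of Proposition~\ref{prop:sep}, and every prime in Section~5 is attached. By Proposition~\ref{prop:polyW}, with probability $1-o(1)$ the graph is $F$-irregular for each of the finitely many $F$ with $|V(F)|\le\ell$ and $\htw(F)>k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
We have $\htw(K_n)=n-1$. Every quotient of any other graph on at most $n$ vertices is a proper subgraph of $K_n$, and so has treewidth at most $n-2$. Apply Theorem~\ref{thm:width} with $k=n-2$, together with Lemma~\ref{lem:expansion}.
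\end{proof}

\end{document}
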